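\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Self-similar Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendel proved that in a geometrically bounded symplectic manifold of dimension at least six, each non-empty open set contains infinitely many Lagrangian tori which are Lagrangian isotopic and share their area and Maslov classes, yet are pairwise not related by any ambient symplectomorphism. We give a short proof of this theorem.

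For $n\geqslant 3$, we write down a torus in $\C^n$ which can be deformed into a smaller copy of itself with no net change of its area class. Its successive rescalings are told apart by their displacement energies, which are positive and tend to zero. No almost toric fibrations, versal deformations or computations of displacement energy are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extent to which a Lagrangian torus is determined, up to ambient symplectomorphism, by its Lagrangian isotopy class and its classical invariants. In dimension six and higher, these data leave infinitely many possibilities even among tori in an arbitrarily small open set. We derive this from one explicit isotopy and a rescaling argument.

\subsection{Tori in a fixed area class}
A closed Lagrangian $L$ in a symplectic manifold $(X,\omega)$ has an area class $\sigma_L\colon H_2(X,L)\to\R$ and a Maslov class $m_L\colon H_2(X,L)\to\Z$. A Lagrangian isotopy from $L$ to $L'$ induces an isomorphism $\Phi\colon H_2(X,L)\to H_2(X,L')$, and one always has $\Phi^*m_{L'}=m_L$. We use the terminology of \cite[\S1.2]{Bre23}.

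\begin{definition}
\label{def:equiv}
Two closed Lagrangians $L,L'\subset X$ are \emph{area-equivalent}, written $L\sim L'$, if some Lagrangian isotopy from $L$ to $L'$ satisfies $\Phi^*\sigma_{L'}=\sigma_L$. They are \emph{distinct} if no symplectomorphism of $X$ takes $L$ to $L'$.
\end{definition}

The best known pair of area-equivalent but distinct tori consists of the Clifford torus and the Chekanov torus in $\C^2$, see \cite{Che96}. Infinite families of distinct monotone tori were found by Auroux \cite{Aur15} in $\C^3$ and by Vianna \cite{Via16} in $\C P^2$. Brendel \cite[Theorem~D]{Bre23} then established the following general result, which we reprove in \S\ref{ssec:proofA}.

\begin{TheoremA}[Brendel]
\label{thm:A}
Suppose that $(X,\omega)$ is geometrically bounded and has dimension $2n\geqslant 6$. In every non-empty open set $U\subset X$, there are infinitely many Lagrangian tori which are pairwise area-equivalent and pairwise distinct.
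\end{TheoremA}

The same method shows that almost every small area class will do. For $a\in\R^n_{>0}$, set $|a|=a_1+\ldots+a_n$ and let
\[
T(a)=\{z\in\C^n \mid \pi|z_i|^2=a_i \text{ for all } i\}
\]
be the corresponding \emph{product torus}. Let $\Gamma(a)\subset\R$ be the group generated by the differences $a_i-a_j$. A \emph{Darboux chart} is a symplectic embedding of a ball $B(R)=\{\pi|z|^2<R\}\subset\C^n$. The next statement is proved in \S\ref{ssec:proofB} and is not needed for Theorem~\ref{thm:A}.

\begin{TheoremA}
\label{thm:B}
Let $\psi\colon B(R)\to X$ be a Darboux chart in a geometrically bounded symplectic manifold. If $2|a|\leqslant R$ and $\Gamma(a)$ is not cyclic, then the image of $\psi$ contains infinitely many pairwise distinct tori which are area-equivalent to $\psi(T(a))$.
\end{TheoremA}

\subsection{Key ideas: construction}
Without leaving the area-equivalence class of $T(a)\subset\C^n$, one can add to an entry of $a$ the difference of two other entries, provided the result is positive. For $\rho=\frac{3-\sqrt5}{2}$, four such moves turn $(\rho^2,\rho,1)$ into $(\rho^2,\rho,\rho^3)$. Up to order, this is the original triple multiplied by $\rho$. The torus $T(\rho^2,\rho,1)$ is therefore \emph{self-similar}: it is area-equivalent to a smaller copy of itself, and hence to arbitrarily small ones.

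\subsection{Key ideas: distinguishing tori}
In a Darboux chart, these copies shrink to a point, so their displacement energies tend to zero. By a theorem of Chekanov \cite{Che98}, none of these energies vanishes. Hence they take infinitely many values. Chekanov's theorem is the only non-elementary input.

\subsection{Discussion and earlier work}
\label{ssec:discussion}
The proof in \cite{Bre23} starts from Vianna's tori, which are indexed by Markov triples, and lifts them to $\C^3$. It follows their displacement energy germs through mutations of almost toric fibrations and through the lift, and then shows that the germs survive Darboux embeddings. The last step uses the quantitative form of Chekanov's theorem, of which we retain only positivity.

The closest earlier work to our argument is also due to Chekanov. By \cite[Proposition~5.1(a)]{Che96}, every automorphism of the first homology of a product torus which preserves the Maslov class comes from a loop of Lagrangian tori. See \cite{Yau12} for $n=2$, and \cite[\S\S1.4, 2.1]{BCL26} for a recent account. Apart from the bound on its size, the existence of the isotopy in Lemma~\ref{lem:move} is a special case of that result. We prove the lemma directly, by adapting the Hamiltonian isotopies between product tori of \cite{Che96} and \cite[Section~4]{CS16}. Iterating such moves as in the Euclidean algorithm also goes back to these papers, and \cite{CS16} computes the displacement energy of small product tori in Darboux charts.

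What we add is the observation that these moves suffice for Theorem~\ref{thm:A}, which we have not seen recorded, and the self-similar torus. The latter removes the need to compute any energy or to control the size of any isotopy.

\begin{remark}
\label{rk:scope}
Theorem~\ref{thm:A} has exactly the hypotheses and the conclusion of \cite[Theorem~D]{Bre23}, but the tori which we use to prove it are product tori in a Darboux chart. The particular tori of \cite{Bre23} have two further features, which are not part of that statement and which we do not reprove. They can be chosen monotone in the chart, and they are distinct from small product tori. See also Remarks~\ref{rk:sharp} and~\ref{rk:exotic}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:background} recalls what we need about area classes and displacement energy. Section~\ref{sec:proofs} contains the constructions and the proofs of both theorems. Section~\ref{sec:outlook} discusses the range of the method.

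\section{Background}
\label{sec:background}

\subsection{Area-equivalence in a Darboux chart}
On $\C^n$ we use the form $\lambda=\frac12\sum_k \operatorname{Im}(\bar z_k\,dz_k)$. It is a primitive of the standard symplectic form and is invariant under $U(n)$.

For closed Lagrangians $L,L'\subset W\subset\C^n$, we write \emph{$L\sim L'$ within $W$} if there is an isotopy of Lagrangian embeddings $i_t\colon N\to W$ with $i_0(N)=L$, $i_1(N)=L'$ and
\begin{equation}
\label{eq:zeroflux}
[i_0^*\lambda]=[i_1^*\lambda]\in H^1(N;\R).
\end{equation}
No condition is imposed on $[i_t^*\lambda]$ for $0<t<1$. We omit $W$ when $W=\C^n$; by Stokes' theorem, this agrees with Definition~\ref{def:equiv}. Isotopies can be reversed and concatenated, so $\sim$ is an equivalence relation. Condition~\eqref{eq:zeroflux} is preserved when $i_t$ is replaced by $s\,i_t$ with $s>0$.

\begin{lemma}
\label{lem:chart}
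Let $\psi\colon B(R)\to X$ be a Darboux chart. If $L\sim L'$ within $B(R)$, then $\psi(L)\sim\psi(L')$ in $X$.
\end{lemma}

\begin{proof}
Let $D$ be a relative $2$-cycle in $(X,\psi(L))$. Its boundary is $\psi(i_0(\gamma))$ for a $1$-cycle $\gamma$ in $N$. The class $\Phi[D]$ is represented by $D+\psi(C)$, where $C$ is the $2$-chain in $B(R)$ swept out by the cycles $i_t(\gamma)$. By~\eqref{eq:zeroflux},
\[
\int_{\psi(C)}\omega=\int_C d\lambda=\int_\gamma i_1^*\lambda-\int_\gamma i_0^*\lambda=0. \qedhere
\]
\end{proof}

\subsection{Displacement energy}
For a compactly supported Hamiltonian $H\colon[0,1]\times X\to\R$, denote its flow by $\phi^t_H$ and set $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. The \emph{displacement energy} of a compact set $A\subset X$ is
\[
e(A)=\inf\{\|H\| \mid \phi^1_H(A)\cap A=\varnothing\}.
\]
If $H$ displaces $A$ and $\varphi$ is any symplectomorphism of $X$, then $H_t\circ\varphi^{-1}$ displaces $\varphi(A)$ and has the same norm. Thus Lagrangians with different displacement energies are distinct.

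Recall from \cite{ALP94} that $(X,\omega)$ is \emph{geometrically bounded}, or \emph{tame}, if it carries an almost complex structure $J$ and a complete Riemannian metric with the following properties. The sectional curvature is bounded above, the injectivity radius is bounded away from zero, and there are constants $c,C>0$ such that $\omega(v,Jv)\geqslant c|v|^2$ and $|\omega(v,w)|\leqslant C|v||w|$. This hypothesis enters only through the following consequence of the main theorem of \cite{Che98}.

\begin{theorem}[Chekanov]
\label{thm:chekanov}
Every closed Lagrangian submanifold $L$ of a geometrically bounded symplectic manifold satisfies $e(L)>0$.
\end{theorem}

\section{Constructions and proofs}
\label{sec:proofs}

\subsection{An isotopy between product tori}

\begin{lemma}
\label{lem:move}
Let $a,a'\in\R^n_{>0}$. Suppose that $a'$ is obtained from $a$ either by permuting the entries, or by replacing one entry $a_l$ by $a_l+a_i-a_j$, where the indices $i,j,l$ are pairwise different. Then $T(a)\sim T(a')$ within $B(2|a|)$.
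\end{lemma}

\begin{proof}
Permutations of the coordinates lie in the connected group $U(n)$, which preserves $\lambda$ and all balls. This settles the first case. In the second case, we may reorder the coordinates and keep all factors but the first three fixed. It then suffices to show that
\[
T(p,q,r)\sim T(q,p,r+p-q)\quad\text{within } B(2(p+q+r))
\]
whenever $p,q,r$ and $r+p-q$ are positive.

Let $N=T(p,q)\times\R/\Z$. For $A\in U(2)$ and $h\in\R$, consider the map $i_{A,h}\colon N\to\C^3$ given by
\begin{equation}
\label{eq:embedding}
i_{A,h}(x,\theta)=\Big(z,\; e^{-2\pi i\theta}\,w,\; e^{2\pi i\theta}\sqrt{|w|^2+h/\pi}\Big),
\qquad (z,w)=Ax.
\end{equation}
Assume that $\pi|w|^2+h>0$ on $N$. Then $i_{A,h}$ is an embedding, because the third coordinate determines $\theta$, after which the first two determine $x$. Moreover,
\begin{equation}
\label{eq:pullback}
i_{A,h}^*\lambda
=\lambda|_{T(p,q)}-\pi|w|^2\,d\theta+(\pi|w|^2+h)\,d\theta
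=\lambda|_{T(p,q)}+h\,d\theta.
\end{equation}
This form is closed, so the embedding is Lagrangian, and it does not depend on $A$.

Let $S\in U(2)$ be the exchange of the two coordinates. Move $(A,h)$ along the path
\[
(\id,\,r-q)\;\longrightarrow\;(\id,\,r)\;\longrightarrow\;(S,\,r)\;\longrightarrow\;(S,\,r-q),
\]
where $h$ varies linearly on the first and third segments, and $A$ follows any path in $U(2)$ on the second. The function $\pi|w|^2+h$ is at least $r$ on the first two segments and at least $p+r-q$ on the third. We therefore obtain a Lagrangian isotopy. It starts at $T(p,q,r)$ and ends at $T(q,p,r+p-q)$. Since $h$ returns to its initial value, \eqref{eq:pullback} gives~\eqref{eq:zeroflux}. Finally, along the whole path we have
\[
\pi|i_{A,h}|^2=\pi|z|^2+2\pi|w|^2+h\leqslant 2(p+q)+r. \qedhere
\]
\end{proof}

\subsection{A self-similar torus}
Let $\rho=\frac{3-\sqrt5}{2}\in(0,1)$. From $\rho^2=3\rho-1$ we get
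\begin{equation}
\label{eq:rho}
\rho^3=8\rho-3=1+4(\rho^2-\rho).
\end{equation}

\begin{proposition}
\label{prop:selfsimilar}
For $n\geqslant3$, the torus $L=T(\rho^2,\rho,1,\ldots,1)\subset\C^n$ satisfies $L\sim\sqrt\rho\,L$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:move} repeatedly to $a=(\rho^2,\rho,1,\ldots,1)$. First add $a_2-a_3=\rho-1$ to each entry after the third, turning it into $\rho$. Then add $a_1-a_2=\rho^2-\rho$ to the third entry four times. By~\eqref{eq:rho}, this entry decreases from $1$ to $\rho^3$, so it stays positive. The outcome $(\rho^2,\rho,\rho^3,\rho,\ldots,\rho)$ is a permutation of $\rho a$, and $T(\rho a)=\sqrt\rho\,T(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\label{ssec:proofA}
Pick a Darboux chart $\psi\colon B(R)\to U$. Let $L$ be as in Proposition~\ref{prop:selfsimilar} and put $s=\sqrt\rho<1$. By cutting off a translation, we find a compactly supported Hamiltonian $H$ on $\C^n$ which displaces $L$. Choose a compact set $K\subset\C^n$ which contains the supports of all $H_t$ and is so large that $L\sim sL$ within $K$.

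For all large $j$ we have $s^jK\subset B(R)$. From now on we consider only such $j$, and set
\[
L_j=\psi(s^jL)\subset U.
\]
Rescaling the isotopy shows that $s^jL\sim s^{j+1}L$ within $s^jK$. By Lemma~\ref{lem:chart}, the tori $L_j$ are pairwise area-equivalent in $X$.

The Hamiltonian $s^{2j}H_t(s^{-j}z)$ is supported in $s^jK$. Its flow is $z\mapsto s^j\phi^t_H(s^{-j}z)$, so it displaces $s^jL$. Transport it to $X$ by $\psi$ and extend it by zero. Together with Theorem~\ref{thm:chekanov}, this yields
\[
0<e(L_j)\leqslant s^{2j}\|H\|.
\]
Hence $e(L_j)$ is strictly decreasing along a subsequence, and the tori in this subsequence are pairwise distinct. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
\label{ssec:proofB}
The group $\Gamma(a)$ is finitely generated and not cyclic, so it has rank at least two. Hence there are three entries $p_0>q_0>r_0$ of $a$ whose differences generate a group of rank two. We modify these three entries and leave the others alone.

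Given $p_j>q_j>r_j>0$, subtract $q_j-r_j$ from $p_j$ as many times as possible while keeping the result positive. This leaves a number $p_j'\in(0,q_j-r_j]$. The differences of $q_j,r_j,p_j'$ generate the same group of rank two, so these three numbers are pairwise different. Arrange them as $p_{j+1}>q_{j+1}>r_{j+1}$. Then
\[
p_{j+1}=q_j,\qquad q_{j+1}+r_{j+1}=r_j+p_j'\leqslant p_{j+1}.
\]
For $j\geqslant1$, it follows that $r_j\leqslant p_j-q_j=p_j-p_{j+1}$. The sequence $p_j$ is positive and decreasing, and therefore $r_j\to0$.

Let $a^{(j)}$ be the vector obtained after $j$ steps, ordered so that its first entry is $r_j$. Every subtraction lowers the sum of the entries. Thus Lemmata~\ref{lem:move} and~\ref{lem:chart} show that $L_j=\psi(T(a^{(j)}))$ is area-equivalent to $\psi(T(a))$.

It remains to show that $e(L_j)\to0$. Let $G$ be a compactly supported Hamiltonian on $\C$ which displaces the circle $T(1)$. Let $\chi\colon\C^{n-1}\to[0,1]$ be a smooth function which equals $1$ on the ball $B(|a|)\subset\C^{n-1}$ and is supported in $B(\frac32|a|)$. For large $j$, the Hamiltonian
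\[
r_j\,G_t\big(z_1/\sqrt{r_j}\big)\,\chi(z_2,\ldots,z_n)
\]
is supported in $B(2|a|)\subset B(R)$. On $\C\times B(|a|)$, which contains $T(a^{(j)})$, its flow moves only $z_1$, and it displaces the first circle. Hence $0<e(L_j)\leqslant r_j\|G\|$ by Theorem~\ref{thm:chekanov}, and a subsequence of the $L_j$ consists of pairwise distinct tori. \qed

\section{Questions and outlook}
\label{sec:outlook}

\begin{remark}
\label{rk:sharp}
For product tori in a ball of $\C^n$, the hypothesis on $\Gamma(a)$ in Theorem~\ref{thm:B} cannot be dropped. The areas of the classes of Maslov index two in $H_2(\C^n,T(a))$ form the coset $a_1+\Gamma(a)$. If $T(a')\sim T(a)$, all entries of $a'$ lie in this coset. When $\Gamma(a)$ is cyclic, only finitely many such $T(a')$ fit in a given ball. This applies to monotone tori and to all product tori in $\C^2$. See \cite{BHS26} for what is known in dimension four.
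\end{remark}

\begin{remark}
\label{rk:exotic}
The argument in \S\ref{ssec:proofA} uses nothing about $L$ except $L\sim sL$. This property passes to every torus $L'\sim L$, since $L'\sim L\sim sL\sim sL'$. For $n\geqslant4$, one may take
\[
L'=\Upsilon_2(\rho^2+2\rho,\rho)\times T(1,\ldots,1),
\]
where $\Upsilon_2$ is the exotic torus of \cite[Theorem~A]{Bre23}. Indeed, $L'\sim T(\rho^2,\rho,\rho,1,\ldots,1)$ by \cite[\S1.2]{Bre23}, and the latter torus is area-equivalent to $L$ by Lemma~\ref{lem:move}. In dimension at least eight, Theorem~\ref{thm:A} is therefore also realized by rescalings of this single torus.
\end{remark}

A monotone torus in $\C^n$ is never self-similar, because rescaling changes its monotonicity constant. This leaves the following question.

\begin{question}
Is there an equally elementary construction of infinitely many distinct monotone tori with the same monotonicity constant in a fixed ball of $\C^3$?
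\end{question}

\end{document}
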